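\documentclass[11pt]{article}
\usepackage[titletoc,title]{appendix}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\Mo}{\mathring{\mathcal M}}
\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{\mathcal C}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{The Hadamard condition on arbitrary globally hyperbolic spacetimes with Robin boundary conditions: Hadamard states and a ray which carries no singularity}
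\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Klein-Gordon field with Robin boundary conditions on a globally hyperbolic spacetime with timelike boundary, with no assumption on convexity, on the accumulation of reflections or on caustics. We prove that pure Hadamard states exist. We also prove that a two-point function has the local Hadamard form if and only if its wavefront set is contained in the future-pointing part of the relation defined by the generalized bicharacteristics of Melrose and Sj\"ostrand. This inclusion is an equality whenever these rays are determined by their initial data.

In the second part we show that equality can fail. In every dimension $d\geq4$ we construct a spacetime with two interior covectors which are joined by a generalized bicharacteristic, but at which the Pauli-Jordan propagator and all Hadamard two-point functions are microlocally smooth.

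\medskip
\noindent{\bf 2020 MSC classes:} 81T20, 35A21, 58J47
\end{abstract}

\tableofcontents

\section{Introduction}

This work concerns the singularities of the quantum Klein-Gordon field on a $d$-dimensional, $d\geq2$, globally hyperbolic spacetime $(\M,g)$ with timelike boundary. The underlying classical problem is
\begin{equation}\label{Eq: problem}
P\phi\doteq(\Box_g-m^2)\phi=f,\qquad(\nabla_n+\kappa)\phi|_{\partial\M}=0,
\end{equation}
where $n$ is the inward unit normal, while $m^2\in C^\infty(\M)$ and $\kappa\in C^\infty(\partial\M)$ are arbitrary real functions. We denote by $G$ its Pauli-Jordan propagator and by $\Mo$ the interior of $\M$.

In the absence of a boundary, Radzikowski's theorem \cite{Rad96} states that a two-point function has the local Hadamard form exactly when its wavefront set consists of the pairs of future-pointing covectors joined by a null bicharacteristic. Costeri, Dappiaggi and Ju\'arez-Aubry \cite{CDJ26} proved a counterpart for Equation \eqref{Eq: problem}, with broken bicharacteristics, under four hypotheses. The boundary is infinitesimally convex, reflections do not accumulate, there are no reflected conjugate points, and a series of reflected parametrices converges microlocally. Their existence theorem for Hadamard states also requires conditions on two auxiliary spacetimes.

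For Dirichlet conditions, Contini and Strohmaier \cite{CS26} constructed pure Hadamard states on general spacetimes. Their condition constrains the time orientation of the singularities and does not determine the wavefront set. Robin conditions have been treated in a similar spirit on asymptotically anti-de Sitter backgrounds \cite{GW22,DM21}, and attractive ones on half-Minkowski spacetime in \cite{FPD26}.

On a general spacetime light rays may graze the boundary or glide along it, and broken bicharacteristics have to be replaced by the generalized ones of Melrose and Sj\"ostrand \cite{MS78,MS82}. Let $\Cc$ be the set of pairs of interior covectors which lie on a common generalized bicharacteristic. A superscript $\triangleright$ will select the future-pointing part of a relation. The natural conjecture is that, with no hypothesis at all, the local Hadamard form is equivalent to $\WF'(\omega_2)=\Cc^\triangleright$. Our first result is that the equivalence always holds with an inclusion in place of the equality.

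\begin{theorem}[\textit{cf.}, Theorems \ref{Thm: equivalence} and \ref{Thm: existence}]\label{Thm: A}
On every globally hyperbolic spacetime with timelike boundary, the following conditions on a Robin two-point function $\omega_2$ are equivalent:
\begin{enumerate}
\item $\omega_2$ has the local Hadamard form near every interior point;
\item $\WF'(\omega_2)\subseteq\Cc^\triangleright$;
\item $\WF'(\omega_2)=\WF'(G)^\triangleright$.
\end{enumerate}
There exists a pure quasifree state whose two-point function satisfies them.
\end{theorem}

The conjecture is thereby reduced to the identity $\WF'(G)=\Cc$. Let $\Cc_{\rm u}\subseteq\Cc$ consist of the pairs for which the ray issued from one of the two covectors is unique until it reaches the other.

\begin{theorem}[\textit{cf.}, Theorem \ref{Thm: WF}]\label{Thm: B}
It holds that $\overline{\Cc_{\rm u}}\subseteq\WF'(G)\subseteq\Cc$. In particular, $\WF'(G)=\Cc$ if no ray through an interior point has a contact of infinite order with the boundary.
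\end{theorem}

This covers the spacetimes of \cite{CDJ26}, as well as gliding rays, diffractive rays and caustics. What remains are the points of infinite order contact, where rays can branch, as shown by Taylor \cite{Tay76}. Limits of transversally broken rays are known to carry singularities \cite[Sec.~24.5]{Hor85}, but this says nothing about the other ones. Our main result disproves the conjecture.

\begin{theorem}[\textit{cf.}, Theorem \ref{Thm: counterexample}]\label{Thm: C}
For every $d\geq4$ there is a $d$-dimensional globally hyperbolic spacetime with smooth timelike boundary on which, for Neumann conditions and any constant mass, $\WF'(G)\neq\Cc$. No two-point function on it satisfies $\WF'(\omega_2)=\Cc^\triangleright$.
\end{theorem}

To our knowledge this is the first example in which the Melrose-Sj\"ostrand relation is strictly larger than the wavefront set of the propagator. In dimension two there are no glancing rays and the conjecture holds. We do not decide the case $d=3$, nor do we give a geometric description of $\WF'(G)$ when it differs from $\Cc$.

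The spacetime of Theorem \ref{Thm: C} is a pp-wave bounded by a moving mirror. At fixed null frequency $1/h$, the wave equation becomes a semiclassical Schr\"odinger equation. We build a motion of the mirror, with infinitely many bumps accumulating at one instant, which lets a distinguished ray pass and acts as a sieve on the waves around it. Their outgoing momentum relative to the ray must lie in a lacunary set, unless it is quadratically small in the relative position. Moreover, by choosing the bumps at random, we suppress all waves which emerge within a small power of $h$ of the ray. Four such sieves with incompatible lacunary sets, coupled by a cubic potential, transmit nothing, although the ray crosses all of them.

The proofs of Theorems \ref{Thm: A} and \ref{Thm: B} combine the Melrose-Sj\"ostrand theorem with known techniques. These are propagation in one entry of a kernel, as in \cite{CDJ26}, Hilbert space valued distributions, as in \cite{SVW02,CS26}, and the deformation argument of \cite{FNW81,Mul12}. The idea of producing branching rays by a sequence of ever smaller impacts is due to Taylor \cite{Tay76} and Schatzman \cite{Sch78}, see also \cite{KMY20}.

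\paragraph*{Synopsis --} Section \ref{Sec: geometry} recalls generalized bicharacteristics. Section \ref{Sec: propagators} proves Theorem \ref{Thm: B}, while Sections \ref{Sec: Hadamard} and \ref{Sec: existence} prove Theorem \ref{Thm: A}. Section \ref{Sec: counterexample} deduces Theorem \ref{Thm: C} from a uniform semiclassical estimate and from the existence of the sieve. These are established in Appendices \ref{App: A} and \ref{App: B}.

\section{Geometric setting}\label{Sec: geometry}

The signature is $(-,+,\dots,+)$. By \cite{AFS21}, a spacetime with timelike boundary is globally hyperbolic if and only if it has a Cauchy hypersurface. In this case
\begin{equation}\label{Eq: splitting}
\M=\R\times\Sigma,\qquad\partial\M=\R\times\partial\Sigma,\qquad g=\beta(-dt^2+k_t),
\end{equation}
where $\beta>0$, each $k_t$ is Riemannian and the level sets of $t$ are Cauchy hypersurfaces. A covector is future-pointing if its metric dual is.

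Let $\sigma$ be the principal symbol of $P$ and let $z$ be a boundary defining function. A {\bf generalized bicharacteristic}, or {\bf ray}, is a curve in $\{\sigma=0\}\setminus0$ with the following behaviour \cite[Sec.~24.3]{Hor85}. It follows $H_\sigma$ in the interior and at the diffractive points, where $z=H_\sigma z=0<H_\sigma^2z$. It follows the gliding field $H_\sigma+(H^2_\sigma z/H_z^2\sigma)H_z$ at the other points where $z=H_\sigma z=0$. It meets the boundary transversally only at isolated parameter values, where it is reflected specularly. We use two facts from the same reference.
\begin{itemize}
\item[(R1)] In the compressed cotangent bundle, the rays lying in a compact set are uniformly Lipschitz, and their uniform limits are rays.
\item[(R2)] A ray without points of infinite order contact is determined by any of its points.
\end{itemize}
Along a ray, $\log|k(\partial_t)|$ has a locally bounded $t$-derivative, $k$ being the covector. Hence maximal rays preserve their time orientation and meet every level set of $t$. For rays through a given covector, both $k$ and the parameter are uniformly bounded on each compact range of $t$.

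We need the propagation theorem in arbitrary signature. Here $\WF_b$ is the boundary wavefront set, which coincides with $\WF$ in the interior.

\begin{theorem}[\cite{MS78,MS82}]\label{Thm: MS}
Let $Q$ be the sum of a smooth real potential and the Laplace-Beltrami operator of a pseudo-Riemannian metric whose restriction to the boundary is non-degenerate. Let $\kappa$ be smooth and real. If $\phi$ is an extendible distribution such that $Q\phi$ and $(\nabla_n+\kappa)\phi|_\partial$ are smooth up to the boundary, then $\WF_b(\phi)$ lies in the compressed characteristic set and is a union of maximal generalized bicharacteristics of $Q$.
\end{theorem}

\section{Fundamental Solutions and their Wavefront Set}\label{Sec: propagators}

Let $C^\infty_\kappa(\M)$ consist of the smooth functions obeying the Robin condition, and let $C^\infty_{0,\kappa}(\M)$ consist of those with compact support. Supports may meet the boundary. Equation \eqref{Eq: problem} has unique retarded and advanced Green operators $G^-,G^+:C_0^\infty(\M)\to C_\kappa^\infty(\M)$. They are continuous and causally supported, and $G\doteq G^--G^+$ is real and antisymmetric, with $\ker G=PC^\infty_{0,\kappa}(\M)$. We refer to \cite[Sec.~3.1]{CDJ26}, and to \cite{Ika68} for the classical mixed problem with variable $\kappa$.

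For a kernel $E$ we write $\WF'(E)$ for the set of pairs $((x,k),(x',k'))$ over $\Mo\times\Mo$ with $(x,k,x',-k')\in\WF(E)$. Every interior point has a causally convex, globally hyperbolic neighbourhood $\mathcal U\subset\Mo$. By uniqueness, $G$ restricts to the intrinsic propagator of $\mathcal U$. Hence over $\mathcal U\times\mathcal U$ the set $\WF'(G)$ is the ordinary null bicharacteristic relation \cite{DH72}.

\begin{lemma}\label{Lem: kernel}
Let $E$ be an extendible distribution on $\M\times\Mo$ which is annihilated by $P$ in both entries and obeys the Robin condition in the first. If $(\rho,\rho')\in\WF'(E)$ and $\rho\neq0$, there is a maximal ray $\gamma$ through $\rho$ such that $(\gamma(s),\rho')\in\WF'_b(E)$ for all $s$.
\end{lemma}

\begin{proof}
The two equations give $\sigma(\rho)=\sigma(\rho')=0$. For $c>0$, apply Theorem \ref{Thm: MS} to $P\otimes\mathbb I+c\,\mathbb I\otimes P$, which corresponds to the metric $g\oplus c^{-1}g$. This yields a generalized bicharacteristic in the wavefront set of $E$. The value of $\sigma$ on its second component is conserved, so its first component is a ray, while the second moves with speed $O(c)$. On a compact range of $t$ for the first component, the second stays within $O(c)$ of $\rho'$. Let $c\to0$, and use (R1), a diagonal argument and the fact that wavefront sets are closed.
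\end{proof}

\begin{theorem}\label{Thm: WF}
It holds that $\overline{\Cc_{\rm u}}\subseteq\WF'(G)\subseteq\Cc$, the closure being taken over $\Mo\times\Mo$.
\end{theorem}

\begin{proof}
Since $G$ is real and antisymmetric, $\WF'(G)$ is a symmetric relation. Let $(\rho,\rho')$ belong to it. We may assume $\rho\neq0$. Follow the ray of Lemma \ref{Lem: kernel} until it meets the level set of $t$ through the base point of $\rho'$. As $G$ is causally supported, it does so at that base point. The local description of $\WF'(G)$ then gives $\gamma(s)=\rho'$, so that $(\rho,\rho')\in\Cc$.

Conversely, $(\rho',\rho')\in\WF'(G)$ for every null interior covector $\rho'$. If the ray issued from $\rho'$ is unique until it reaches $\rho$, it is the one provided by Lemma \ref{Lem: kernel}. Hence $(\rho,\rho')\in\WF'(G)$.
\end{proof}

\noindent Together with (R2), this proves Theorem \ref{Thm: B}.

\section{Hadamard states with Robin boundary conditions}\label{Sec: Hadamard}

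\begin{definition}
A {\bf Robin two-point function} is a continuous bilinear form $\omega_2$ on $C_0^\infty(\M)$ which vanishes when either entry lies in $PC^\infty_{0,\kappa}(\M)$ and satisfies
$$\omega_2(\bar f,f)\geq0,\qquad\omega_2-\omega_2^T=iG.$$
It has the {\bf local Hadamard form} at $x\in\Mo$ if, near $(x,x)$, it differs by a smooth function from the Hadamard parametrix of \cite{KW91,Rad96}.
\end{definition}

Positivity provides a Hilbert space $\mathcal H$ and a continuous linear map $\Phi:C_0^\infty(\M)\to\mathcal H$ such that $\omega_2(f,f')=\langle\Phi(\bar f),\Phi(f')\rangle$. For $e\in\mathcal H$, the distribution $\phi_e(f)\doteq\langle\Phi(\bar f),e\rangle$ annihilates $PC^\infty_{0,\kappa}(\M)$. By Green's formula it solves the homogeneous Robin problem, so Theorem \ref{Thm: MS} applies to it.

\begin{theorem}[Global vs Local]\label{Thm: equivalence}
Let $\mathcal O\subseteq\Mo$ be an open set which meets every maximal ray entering $\Mo$, for instance $\mathcal O=\Mo$. For a Robin two-point function, the following are equivalent:
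\begin{enumerate}
\item $\omega_2$ has the local Hadamard form at every point of $\mathcal O$;
\item $\WF'(\omega_2)\subseteq\Cc^\triangleright$;
\item $\WF'(\omega_2)=\WF'(G)^\triangleright$.
\end{enumerate}
\end{theorem}

\begin{proof}
Following \cite{SVW02}, let $\mathcal S$ be the set of non-zero interior covectors near which $\|\Phi(\chi e^{ik\cdot x})\|$ fails to decay rapidly in $k$, however small the support of the cutoff $\chi$. The squared norm equals $\omega_2(\chi e^{-ik\cdot x},\chi e^{ik\cdot x})$. The Cauchy-Schwarz inequality and the uniform boundedness principle therefore give
\begin{equation}\label{Eq: S}
\mathcal S=\{\rho\,|\,(\rho,\rho)\in\WF'(\omega_2)\}=\overline{\textstyle\bigcup_e\WF(\phi_e)},\qquad\WF'(\omega_2)\subseteq(\mathcal S\cup0)\times(\mathcal S\cup0).
\end{equation}
In particular $\mathcal S$ consists of null covectors.

Condition {\em 2.} implies that $\mathcal S$ is future-pointing. So does Condition {\em 1.} Indeed, the wavefront set of the Hadamard parametrix shows this over $\mathcal O$. A past-pointing element of some $\WF(\phi_e)$ would lie on a maximal ray contained in $\WF_b(\phi_e)$, and this ray would cross $\mathcal O$.

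If $\mathcal S$ is future-pointing, Equation \eqref{Eq: S} shows that $\WF'(\omega_2)$ and $\WF'(\omega_2^T)$ are disjoint. Their union is then $\WF'(G)$, which contains no pair with a vanishing component. This yields Condition {\em 3.} The latter implies Condition {\em 2.} by Theorem \ref{Thm: WF}. It also implies the local Hadamard form at every interior point, by Radzikowski's theorem on a causally convex, globally hyperbolic neighbourhood.
\end{proof}

The next statement determines $\omega_2$ modulo smooth functions also away from the diagonal, where caustics and glancing rays may occur.

\begin{corollary}
Let $\Pi$ be a properly supported pseudodifferential operator of order zero on $\Mo$, microlocally equal to $\mathbb I$ near the future null cone and to $0$ near the past one. Under the conditions of Theorem \ref{Thm: equivalence}, $\omega_2-i(\Pi\otimes\mathbb I)G\in C^\infty(\Mo\times\Mo)$.
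\end{corollary}

\begin{proof}
Neither component of a point of $\WF'(\omega_2)$ vanishes. Hence $\Pi\otimes\mathbb I$ fixes $\omega_2$ and annihilates $\omega_2^T$, modulo smooth functions.
\end{proof}

\begin{remark}
Under the first two hypotheses of \cite{CDJ26}, a ray through an interior point has finitely many reflections on a compact range of $t$, all transversal. Then $\Cc=\Cc_{\rm u}$ is the broken relation used there, and $\mathcal O$ can be the interior of a Cauchy neighbourhood. The local form of \cite[Sec.~4.2]{CDJ26} is tested on causally convex subsets of $\Mo$. No reflected ray joins two points of such a set, so each reflected parametrix is smooth on it. This is why the other two hypotheses can be dispensed with.
\end{remark}

\section{Existence of Hadamard States}\label{Sec: existence}

\begin{theorem}\label{Thm: existence}
There is a pure quasifree state for which $\WF_b(\phi_e)$ is future-pointing for every $e\in\mathcal H$. In particular, its two-point function satisfies the conditions of Theorem \ref{Thm: equivalence}.
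\end{theorem}

\begin{proof}
\step{Step 1: Deformation.} In Equation \eqref{Eq: splitting}, choose a complete metric $k$ on $\Sigma$ with $k\geq k_t$ for $t\in[-1,0]$. Let $\chi(t)\in[0,1]$ be smooth, equal to $0$ for $t\leq-1$ and to $1$ for $t\geq0$. Set
$$g'=(1-\chi+\chi\beta)\bigl(-dt^2+(1-\chi)k+\chi k_t\bigr),\qquad m'^2=1-\chi+\chi m^2,\qquad\kappa'=\chi\kappa.$$
For $t\geq-1$, every $g'$-causal curve is $g$-causal. For $t\leq-1$, the metric $g'$ equals the ultrastatic metric $g_0=-dt^2+k$. Hence the level sets of $t$ are Cauchy for $g'$.

\step{Step 2: The ground state.} On $(\M,g_0)$ take unit mass and Neumann conditions. Let $A\geq1$ be the operator of the form $\|d\phi\|^2+\|\phi\|^2$ on $H^1(\Sigma,k)$. Elliptic regularity and uniqueness for the mixed problem show that the Pauli-Jordan propagator is $-A^{-1/2}\sin((t-t')A^{1/2})$. Therefore
$$\Phi_0(f)\doteq(4A)^{-1/4}\int e^{itA^{1/2}}f(t)\,dt\in L^2(\Sigma)$$
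defines a two-point function, with $\phi_e(t)=(4A)^{-1/4}e^{-itA^{1/2}}e$.

For every $j$, the function $(1-\partial_t^2)^{-j}\phi_e$ is bounded with values in the domain of $A^j$. Thus $\phi_e$ is smooth on $\Sigma$, up to the boundary, with values in the tempered distributions in $t$ whose spectrum lies in $(-\infty,-1]$. It follows that $\WF_b(\phi_e)$ is future-pointing.

If $e$ is real-orthogonal to $\Phi_0(f)$ for all real $f$, then $\phi_e=-\overline{\phi_e}$. The two sides have disjoint spectra, so $e=0$. Hence $\Phi_0(C_0^\infty(\M;\R))$ is dense, which is the purity criterion of \cite{KW91}.

\step{Step 3: Transport.} Let $\theta(t)$ increase from $0$ to $1$ within a compact interval, and put $Zf\doteq P(\theta Gf)$. This is a test function supported in the corresponding slab. Since $\nabla_nt=0$, the function $\theta Gf$ obeys the Robin condition, and so $GZf=Gf$.

Let $Z$ be such a map for $g$ and a slab in $\{t>0\}$, and let $Z'$ be one for $g'$ and a slab in $\{t<-1\}$. Then $\Phi'\doteq\Phi_0Z'$ and $\Phi\doteq\Phi'Z$ define two-point functions for $g'$ and $g$. On real test functions they have the same range as $\Phi_0$, so they are pure. Moreover, $\Phi'=\Phi_0$ on $\{t<-1\}$ and $\Phi=\Phi'$ on $\{t>0\}$. Maximal rays cross both regions and keep their time orientation. Applying Theorem \ref{Thm: MS} to $g'$ and then to $g$ proves the claim on $\WF_b(\phi_e)$. The last assertion follows from Equation \eqref{Eq: S}, as in the proof of Theorem \ref{Thm: equivalence}.
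\end{proof}

\section{A Ray which Carries no Singularity}\label{Sec: counterexample}

For real functions $w\in C_0^\infty(\R)$, called the {\bf wall}, and $V\in C_0^\infty(\R^3)$, consider
\begin{equation}\label{Eq: pp}
\M=\{(u,v,x,y)\in\R^4\,|\,x\geq w(u)\},\qquad g=-2\,du\,dv+dx^2+dy^2-2V(u,x,y)\,du^2.
\end{equation}
The boundary is timelike. Every causal vector is also causal for the flat metric obtained by replacing $V$ with its supremum. The level sets of an inertial time of that metric are thus Cauchy, and $(\M,g)$ is globally hyperbolic.

\begin{theorem}\label{Thm: counterexample}
There exist $w$ and $V$ such that, for $\kappa=0$ and any constant $m^2$, the set $\Cc^\triangleright\setminus\WF'(G)$ is not empty. The same holds on the product of $\M$ with $\R^{d-4}$.
\end{theorem}

\noindent By Theorem \ref{Thm: equivalence}, this implies Theorem \ref{Thm: C}. The additional Euclidean variables evolve freely and factor out of all the arguments below, so we take $d=4$.

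\subsection{Reduction to a Schr\"odinger equation}

Replacing $x$ by $x-w$ and $v$ by $v-w'(x-w)-\frac12\int w'^2$ turns $\M$ into a half-space and adds $w''(u)x$ to $V$. The frequency $\lambda\doteq-k(\partial_v)$ is conserved along rays. Those with $\lambda>0$ are future-pointing and can be parametrized by $u$. They project onto the {\bf trajectories} of a particle of unit mass which moves in the potential $V$ and bounces off the wall, with velocities $(\xi,\eta)$. Where $V=0$, the motion in $y$ is free. The definition of a ray then shows that $x(u)\geq w(u)$ is convex, that it is affine away from the contacts, and that
\begin{equation}\label{Eq: reflection}
x'(u^+)+x'(u^-)=2w'(u)\quad\text{at every contact.}
\end{equation}

A function $e^{-iv/h}\psi(u,x,y)$ solves the massless Neumann problem if and only if
\begin{equation}\label{Eq: Schr}
ih\,\partial_u\psi=-\tfrac{h^2}2\Delta\psi+V\psi,\qquad(h\partial_x-iw')\psi|_{x=w}=0.
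\end{equation}
We denote the unitary propagator of this problem by $U(u,u')$. A constant mass multiplies it by a scalar phase, which we ignore. Where $V=0$, it is the tensor product of a propagator in $x$ and the free one in $y$.

We describe states only at times near which $w=0$. The phase space in the $x$-variable is then $\mathbb H=\R^2/\{\pm1\}$, represented by $x\geq0$. For $z=(x_0,\xi_0)$, let $e_z$ be the coherent state
$$e_z(x)=(\pi h)^{-1/4}e^{i\xi_0(x-x_0)/h-(x-x_0)^2/2h},$$
replaced by $e_z+e_{-z}$ on the half-line. The map $\mathsf T\psi(z)=(2\pi h)^{-1/2}\langle e_z,\psi\rangle$ is an isometry into $L^2(\mathbb H)$, and similarly with the variable $y$ included. We put $\widehat U\doteq\mathsf TU\mathsf T^*$.

\begin{definition}
A function $r(h)\geq0$ is {\bf negligible} if $\int_0^1h^{-j}r(h)\,dh<\infty$ for all $j$. We say that $U$ {\bf carries} $A$ into $A'$ if $\|(1-\one_{A'})\widehat U\one_A\|$ is negligible. The sets may depend on $h$.
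\end{definition}

This notion is stable under composition and tensor products. We shall use time reversal freely: it is implemented by complex conjugation, $u\mapsto-u$ and $\xi\mapsto-\xi$. The next lemma is a uniform semiclassical form of Theorem \ref{Thm: MS}, proven in Appendix \ref{App: A}.

\begin{lemma}\label{Lem: uniform}
Let $V=0$ and let $\mathcal W\subset C^\infty(I)$ be a compact family of walls, vanishing on a fixed neighbourhood of the ends of a compact interval $I$. Let $A\subset\mathbb H$ be compact and let $A'\subset\mathbb H$ be open. Suppose that every trajectory of a wall in $\mathcal W$ which starts in $A$ ends in $A'$. Then the propagator over $I$ satisfies $\|(1-\one_{A'})\widehat U\one_A\|=O(h^\infty)$, uniformly on $\mathcal W$.
\end{lemma}

Away from glancing rays we have a finer, classical estimate.

\begin{lemma}\label{Lem: beams}
Suppose that the trajectories issued from a compact set $A\subset\{x>0\}$ end in $\{x>0\}$ and meet the wall at most once, transversally. Let $F$ be their flow map. Then $U$ carries every subset $A_h\subseteq A$ into the $h^{1/3}$-neighbourhood of $F(A_h)$, with an $O(h^\infty)$ error which is uniform in $A_h$. The same holds, on bounded sets, for a metaplectic operator whose matrix $F$ has norm at most $h^{-1/20}$.
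\end{lemma}

\begin{proof}
By the Gaussian beam construction with transversal reflection \cite{Ral82}, $Ue_z$ equals a beam of width $O(h^{1/2})$ centred at $F(z)$, up to $O(h^\infty)$ and uniformly in $z\in A$. For a metaplectic operator it is an exact Gaussian, of width $O(h^{1/2}\|F\|)$. In both cases the mass of $\mathsf TUe_z$ at distance more than $h^{1/3}$ from $F(z)$ is $O(h^\infty)$. Integrating over $z$ bounds the Hilbert-Schmidt norm.
\end{proof}

\subsection{The sieve}

For a set $S\subset(0,\infty)$ and $L\geq1$, define
$$\mathcal P(S,L)\doteq\bigl\{(x,\xi)\in\R^2\ \big|\ L^{-1}h^{1/50}\leq|(x,\xi)|\leq L,\ \text{ and either }|\xi|\leq Lx^2\text{ or }|\xi|\in S\bigr\}.$$
The following proposition, which involves only the $x$-variable and $V=0$, is proven in Appendix \ref{App: B}.

\begin{proposition}\label{Prop: sieve}
There is a constant $C_0\geq1$ such that, for arbitrarily small values of $\mu>0$, one can find a wall on a compact interval, vanishing near its ends, with the following properties.
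\begin{enumerate}
\item There is a trajectory from a point $z_-$ to a point $z_+$, both in $\{x>0\}$.
\item Put $S_0\doteq\bigcup_{n\in\mathbb Z}\mu^n[C_0^{-1},C_0]$. There are a compact set $\mathcal N\subset\{x>0\}$, affine symplectic coordinates centred at $z_+$ and a number $L$, such that $U$ carries a neighbourhood of $z_-$ into the $h^{1/4}$-neighbourhood of $\mathcal N\cap\mathcal P(S_0,L)$.
\end{enumerate}
\end{proposition}

\noindent Observe that $\mathcal P(S_0,L)$ excludes a ball of radius comparable to $h^{1/50}$ around the endpoint $z_+$ itself.

\subsection{Proof of Theorem \ref{Thm: counterexample}}

Fix $\vartheta=1/30$ and a sieve with $C_0^2\mu^{1/4}\leq\vartheta$. For $i=0,\dots,3$ put $S_i\doteq\mu^{i/4}S_0$. Then
\begin{equation}\label{Eq: incompatible}
a\in S_i,\quad a'\in S_j,\quad i\neq j\quad\Longrightarrow\quad\min(a,a')\leq\vartheta\max(a,a').
\end{equation}
A symplectic dilation maps $\mathcal P(S_0,L)$ into $\mathcal P(S_i,L')$ for some $L'$.

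\step{Step 1: Linear maps.} Every element of $SL_2(\R)$ is the time-one flow of $\ddot y=-a(u)y$ for some $a\in C_0^\infty((0,1))$. Indeed, the matrix prescribes the data at $u=1$ of the complex solution with data $(1,i)$ at $u=0$. Write this solution as $re^{i\theta}$ with $\theta'=r^{-2}$. Choose $r>0$ equal to the modulus of the appropriate free solution near each end, adjust $\int r^{-2}$ modulo $2\pi$, and set $a=r^{-4}-r''/r$.

Applying this in the variables $x,y$, we realize any pair of elements of $SL_2(\R)$ by a quadratic potential. Applying $+\mathbb I$ and $-\mathbb I$ in the variables $x+y$ and $x-y$, we realize the exchange $(x,\xi)\leftrightarrow(y,\eta)$. A linear potential moves the centre along any prescribed curve, which we can route far from the static wall. After cutting off the potential, the resulting affine maps are realized without any reflection on any compact set which, together with its image, lies in $\{x>0\}$.

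\step{Step 2: Two sieves.} Starting near $(z_-,0)$, apply in succession the sieve, the exchange sending $(z_+,0)$ to $(z_-,0)$, the sieve again, and a pair of elements of $SL_2(\R)$. Choose the last map to undo the free motion of $y$ during the second sieve, to pass to the coordinates of Proposition \ref{Prop: sieve} in each factor, and to dilate. Let it also bring the centre to rest far from the wall, and take this point as the origin.

By Proposition \ref{Prop: sieve} and Lemma \ref{Lem: beams}, the resulting propagator $U_{01}$ carries a neighbourhood of $(z_-,0)$ into the $O(h^{1/4})$-neighbourhood of $\mathcal P(S_0,L)\times\mathcal P(S_1,L)$, for some $L$. A trajectory joins $(z_-,0)$ to the origin. Define $U_{23}$ in the same way, with $S_2$ and $S_3$.

\step{Step 3: A cubic potential.} Write $\mathbf x=(x_1,x_2)$ and $\boldsymbol\xi=(\xi_1,\xi_2)$ for positions and velocities relative to the origin. Put
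$$f(\mathbf x)=x_1^3+x_2^3+(x_1+x_2)^3,\qquad\text{so that}\qquad|\mathbf x|^2\leq\partial_jf\leq8|\mathbf x|^2,\quad j=1,2.$$
Let $\Lambda=4L/\vartheta$. After $U_{01}$, switch on the potential $-\Lambda\chi_\tau(u)f(\mathbf x)$, cut off outside a large ball, where $\chi_\tau\geq0$ has integral one and is supported in an interval of length $\tau$. Then apply the time reverse of $U_{23}$. This defines $w$ and $V$.

The origin is an equilibrium of the cubic potential. Hence a trajectory crosses the whole system, from a point $z_0$ at a time $u_0$ to a point $z_1$ at a time $u_1$. We claim that, for small $\tau$, there are neighbourhoods $A_0\ni z_0$ and $A_1\ni z_1$ such that
\begin{equation}\label{Eq: opaque}
\|\one_{A_1}\widehat U(u_1,u_0)\one_{A_0}\|\quad\text{is negligible.}
\end{equation}

Let $\Psi$ be the flow map of the cubic potential. The sets $\mathcal P$ are invariant under time reversal. By Step 2 and Lemma \ref{Lem: beams}, it is enough to exclude, for small $h$, that $|\Psi(z)-z'|=O(h^{1/4})$ with
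$$z=(\mathbf x,\boldsymbol\xi)\in\mathcal P(S_0,L)\times\mathcal P(S_1,L),\qquad z'=(\mathbf x',\boldsymbol\xi')\in\mathcal P(S_2,L)\times\mathcal P(S_3,L).$$
For such points, integration of the equations of motion gives, with $C$ independent of $\tau$,
$$|\mathbf x'-\mathbf x|\leq C\tau|z|+O(h^{1/4}),\qquad|\boldsymbol\xi'-\boldsymbol\xi-\Lambda\nabla f(\mathbf x)|\leq C\tau|z|^2+O(h^{1/4}).$$
Let $\mathsf m$ be the largest of $|\xi_1|,|\xi_2|,|\xi'_1|,|\xi'_2|$ and $\Lambda|\mathbf x|^2$. Then $\mathsf m\geq c|z|^2\geq c'h^{1/25}$. Fixing $\tau$ small, we obtain for small $h$
\begin{equation}\label{Eq: three}
|\boldsymbol\xi'-\boldsymbol\xi-\Lambda\nabla f(\mathbf x)|\leq\vartheta\mathsf m,\qquad L|\mathbf x|^2\leq\vartheta\mathsf m,\qquad L|\mathbf x'|^2\leq\vartheta\mathsf m.
\end{equation}

Each of $|\xi_1|,|\xi_2|,|\xi_1'|,|\xi'_2|$ is therefore at most $\vartheta\mathsf m$, or lies in its own set $S_i$. By Equation \eqref{Eq: incompatible}, at most one of them exceeds $\vartheta\mathsf m$. So there is an index $i$ with $|\xi_i|,|\xi_i'|\leq\vartheta\mathsf m$, and Equation \eqref{Eq: three} gives $\Lambda|\mathbf x|^2\leq\Lambda\partial_if\leq3\vartheta\mathsf m$. For the other index $j$, one of $|\xi_j|,|\xi_j'|$ must equal $\mathsf m$, while the other is at most $\vartheta\mathsf m$. Thus
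$$(1-\vartheta)\mathsf m\leq|\xi_j'-\xi_j|\leq8\Lambda|\mathbf x|^2+\vartheta\mathsf m\leq25\vartheta\mathsf m.$$
This is false for $\vartheta=1/30$, which proves Equation \eqref{Eq: opaque}.

\step{Step 4: The propagator.} Lift the trajectory to a ray with $\lambda>0$ and endpoints $\rho_0,\rho_1$, so that $(\rho_1,\rho_0)\in\Cc^\triangleright$. Both $w$ and $V$ vanish for $u<u_0+\delta$ and for $u>u_1-\delta$, with some $\delta>0$. Define the kernel
$$E\doteq c\int_1^\infty e^{-i\lambda(v-v')}\,U(u,u')\big|_{h=1/\lambda}\,\frac{d\lambda}\lambda.$$
It solves the Neumann problem in both entries.

The region $\{u<u_0+\delta\}$ is causally convex, so there $G$ is the half-Minkowski propagator, given by the method of images. The Fourier transform of the Minkowski propagator is a multiple of $\delta(k^2+m^2)$ on each half of the cone. Integrating out the variable dual to $u$ shows that, for a suitable constant $c$, $E$ is exactly the part of $G$ with $\lambda\geq1$ in that region. Thus $G-E$ has no singularity with $\lambda>0$ there. If $(\rho_1,\rho_0)$ belonged to $\WF'(G-E)$, Lemma \ref{Lem: kernel} would propagate $\rho_1$ back to this region and produce one. Hence $G-E$ is microlocally smooth at $(\rho_1,\rho_0)$.

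Finally, test $E$ against plane waves with covectors $k_1,k_0$ near the directions of $\rho_1,\rho_0$, cut off near the base points. The result is $c\int\langle f_1,U(u_1,u_0)f_0\rangle\lambda^{-1}d\lambda$. Here $f_j(\lambda)$ is obtained from the test function by Fourier transformation in $v$, free evolution to $u_j$ and integration in $u$. By non-stationary phase, $f_j$ decays rapidly in $\lambda+|k_j|$ unless $\lambda$ is close to the frequency of $k_j$. In that case $\mathsf Tf_j$ is $O(\lambda^{-\infty})$ outside $A_j$. By Equation \eqref{Eq: opaque} the integral decays rapidly. Therefore $(\rho_1,\rho_0)\notin\WF'(G)$.\qed

\appendix

\section{Proof of Lemma \ref{Lem: uniform}}\label{App: A}

It suffices to prove that, if no trajectory of a wall in $\mathcal W$ joins $A$ to a compact set $A''$, then
\begin{equation}\label{Eq: matrix}
\sup_{w\in\mathcal W,\ z\in A,\ z'\in A''}|\langle e_{z'},Ue_z\rangle|=O(h^\infty).
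\end{equation}
Indeed, this controls any bounded part of the complement of $A'$. For the shell $\Lambda\leq|z'|\leq2\Lambda$, with $\Lambda\geq\Lambda_0$ large, divide all lengths by $\Lambda$. Then $h$ becomes $h/\Lambda^2$, the walls lie in the compact family $\{sw\,|\,w\in\mathcal W,\ 0\leq s\leq\Lambda_0^{-1}\}$, and $A$ lies in a small fixed ball from which the unit shell cannot be reached. The bounds $O((h/\Lambda^2)^\infty)$ can be summed over dyadic $\Lambda$.

Suppose that Equation \eqref{Eq: matrix} fails. Then there are an integer $N$ and sequences $h_j\to0$, $w_j\to w$, $z_j\to z$ and $z_j'\to z'$ with $|\langle e_{z'_j},U_je_{z_j}\rangle|\geq h_j^N$. Passing to a subsequence, assume that $h_j$ and $\|w_j-w\|_{C^j}$ are at most $2^{-j^2}$. We encode all the walls in a single metric, using an auxiliary variable $y$. Take $\theta\in C_0^\infty((\frac34,\frac54))$ equal to $1$ near $1$, and set
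$$a(u,y)\doteq w''(u)+\sum_j\theta(2^jy)\bigl(w_j''(u)-w''(u)\bigr).$$
This function is smooth, and $\partial_ya(u,0)=0$.

Let $\psi_j(u,x)$ be the solution with datum $e_{z_j}$ in the frame of the wall $w_j$, that is, on $x\geq0$ with the potential $w''_j(u)x$ and Neumann conditions. Weighted energy estimates bound each of its derivatives locally by a power of $h_j^{-1}$. Let $\beta_j(u,y)$ be the freely evolving coherent state at rest at $y=2^{-j}$, cut off to the set where $\theta(2^jy)=1$. The error due to this cutoff is $O(h_j^\infty)$, with all derivatives. Hence
$$\phi\doteq\sum_jh_j\,e^{-iv/h_j}\,\psi_j(u,x)\,\beta_j(u,y)$$
obeys the Neumann condition and solves, modulo a smooth function, the wave equation of the metric \eqref{Eq: pp} on $x\geq0$ with $V=a(u,y)x$.

Near the ends of $I$ this metric is flat. There $\WF_b(\phi)$ is the image of the ordinary wavefront set of the even extension of $\phi$. Near the initial time, $\phi$ is an explicit sum of Gaussians, and its singularities with $\lambda>0$ lie over $y=\eta=0$ and over the free trajectory through $z$.

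Along a ray one has $\dot y=\eta$ and $\dot\eta=-x\,\partial_ya$. By Gr\"onwall's lemma, a ray which meets $y=\eta=0$ stays there, and it projects onto a trajectory of $w$. No such trajectory joins $z$ to $z'$. By Theorem \ref{Thm: MS}, near the final time $\phi$ is microlocally smooth at all covectors with $\lambda>0$ and $y=\eta=0$ over the free trajectory through $z'$.

Now pair $\phi$ with the product of $e^{-iv/h_j}\beta_j$, the free evolution of $e_{z_j'}$, and a fixed cutoff in $(u,v)$ supported near the final time. These test functions concentrate at the covectors just described, so the pairing is $O(h_j^\infty)$. On the other hand, the $\beta_j$ have disjoint supports. The pairing thus has modulus $c\,h_j|\langle e_{z'_j},U_je_{z_j}\rangle|+O(h_j^\infty)$ with $c>0$. This is a contradiction.\qed

\section{Proof of Proposition \ref{Prop: sieve}}\label{App: B}

The wall consists of infinitely many bumps accumulating at $u=0$ from both sides. The half $u>0$ is self-similar and produces the lacunary set. The half $u<0$ is random and removes the waves closest to the distinguished trajectory. Throughout, $R=1000$ and $S=4R$.

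\step{Step 1: The bumps.} We describe a half wall on $u>0$. The substitution
$$\psi(u,x)=u^{-1/2}e^{ix^2/2hu}\,\hat\psi(-1/u,x/u)$$
is unitary and preserves the form of Equation \eqref{Eq: Schr}, the walls being related by $w(u)=u\,\hat w(-1/u)$. It maps trajectories to trajectories, with $s=-1/u$ and $(\hat x,\hat\xi)=(x/u,u\xi-x)$. For a fixed $n_0\geq100$ we take
$$\hat w(s)=\sum_{n\geq n_0}R^{-n}b_n(s+n),\qquad b_n=b_{c_n,\eps_n},\qquad b_{c,\eps}(s)\doteq\alpha\bigl(c-S\eps\,\zeta(s/\eps)\bigr),$$
where $c\in[1,2]$ and $0<S\eps\leq1/50$. Here $\alpha$ is smooth and convex, with $\alpha(r)=0$ for $r\leq-\frac1{10}$ and $\alpha(r)=r$ for $r\geq\frac1{10}$. The function $\zeta$ is smooth and even, with $\zeta(\theta)=|\theta|$ for $|\theta|\geq1$ and $\zeta''>0$ on $(-1,1)$.

Thus $b_{c,\eps}$ is a tent with slopes $\pm S$, a rounded base of height at most $\frac1{10}$, and a strictly concave top on $|s|<\eps$. It is supported in $|s|\leq(c+\frac1{10})/S$. If, for each $j$, we have $\|b_n\|_{C^j}\leq n$ for all large $n$, then the $j$-th derivative of $w$ on the $n$-th bump is $O(n^{2j+1}R^{-n})$. In this case $w$ is smooth and flat at $u=0$.

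We call $|s+n|\leq\frac12$ {\em stage} $n$, and its initial time $u_n=(n+\frac12)^{-1}$ {\em checkpoint} $n$. At checkpoint $n$ we measure $(\hat x,\hat\xi)$ in units of $R^{-n}$ and drop the hats, so that $h$ becomes $hR^{2n}$. Stage $n$ leads from checkpoint $n$ to checkpoint $n-1$. It consists of the evolution with the wall $b_n$ on $[-\frac12,\frac12]$, followed by division by $R$. The half wall ends at checkpoint $n_0-1$.

\step{Step 2: One stage.} Let $X\doteq|x+\xi/2|$, the height which the particle would have at $s=0$ if there were no tent. Put
\begin{gather*}
Q(L)\doteq\{x\leq L,\ |\xi|\leq L\},\qquad K\doteq Q(10),\\
D\doteq\{z\in K\,|\,\tfrac12<X<\tfrac52\},\qquad W_c\doteq\{z\in K\,|\,|X-c|<2S\eps\}\subset D.
\end{gather*}
Primes denote values after the stage. Every trajectory has the following two properties.
\begin{itemize}
\item[(a)] If it starts in $Q(L)$, it ends in $Q(8+2L/R)$.
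\item[(b)] Let it start in $K$. If it does not touch the tent, then $X'\leq\frac1{10}$. If it touches the tent at some $s\leq-\eps$, then $X'\geq3$. One of these cases occurs if it starts outside $W_c$.
\end{itemize}
For (a), the velocity never decreases. By Equation \eqref{Eq: reflection}, it is at most $L$ before the tent and at most $2S+L$ afterwards. The final height is thus at most $2L+S+6$.

For (b), the first case gives $X'\leq25/R$. In the second, consider the last contact with $s\leq-\eps$. If it is on the straight side, the velocity becomes at least $S$. Otherwise it occurs at height at most $\frac1{10}$, and the particle rises to at least $c-S\eps$ within a time $(c+\frac1{10})/S$. In both situations the velocity reaches $0.8\,S$, whence $X'\geq3.2$. Finally, the trajectory without the tent has height within $10|s|$ of $X$. It clears the tent if $X\geq c+2S\eps$, and it lies below the tent at $s=-\eps$ if $X\leq c-2S\eps$.

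In particular, a stage maps $K\setminus W_c$ into the interior of $K\setminus D$. So a trajectory which enters $K\setminus D$ never leaves it.

\step{Step 3: The distinguished trajectory.} For any sequence $(c_n,\eps_n)$, there is a trajectory which is reflected once on the top of every tent. To see this, choose times $\tau_n\in[-\eps_n,\eps_n]$ and join the corresponding points of the wall by chords. Let the last chord aim at height $R$ one unit of time after the last tent. In the units of stage $n$, the incoming slope lies in $(0,3)$ and the outgoing one in $(R/2,3R)$.

Equation \eqref{Eq: reflection} requires $b_n'(\tau_n)$ to be the mean of these two slopes. Since $b_n'$ is a homeomorphism of $[-\eps_n,\eps_n]$ onto $[-S,S]$, this is a fixed point problem on $\prod_n[-\eps_n,\eps_n]$, solved by the Schauder-Tychonoff theorem. The chords lie above the wall, because the tents are concave above their bases.

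This trajectory lies in the interior of $D$ at every checkpoint. Its height and velocity are $O(u^\infty)$ as $u\to0$. If we glue two half walls, one of them reversed in time, the two distinguished trajectories therefore join into one. Indeed, at $u=0$ it is differentiable and follows the gliding field, because $w''(0)=0$.

\step{Step 4: The half $u>0$.} Take $c_n=1$ and $\eps_n=\eps$. Every stage is then given by the same map $F$. In this step, all constants are independent of the small parameter $\eps$.

{\em The saddle.} Use $(X,\xi)$ as coordinates. For a trajectory with a single contact, at $s=\eps\theta$ on the top, Equation \eqref{Eq: reflection} gives
\begin{equation}\label{Eq: stage}
\zeta'(\theta)=-\frac{\xi+R\xi'}{2S},\qquad X=1-\eps\bigl(S\zeta(\theta)+\xi\theta\bigr),\qquad X'=\xi'+\frac{1-\eps\bigl(S\zeta(\theta)+R\xi'\theta\bigr)}R.
\end{equation}
Hence the successive velocities of an orbit of this kind, near $\bar\xi\doteq1-1/R$, are the solutions of
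\begin{equation}\label{Eq: recurrence}
\xi_k=\bar\xi+\eps\,\Theta(\xi_{k-1},\xi_k,\xi_{k+1}).
\end{equation}
The function $\Theta$ is smooth and independent of $\eps$. Its derivative in the first entry is $(R\xi'-\xi)\,\partial_\xi\theta/2R$, which does not vanish.

For small $\eps$, Equation \eqref{Eq: recurrence} is a contraction in $\ell^\infty$. It has a constant solution $\xi_*=\bar\xi+O(\eps)$. This gives a fixed point $z_+\in W_1$ of $F$, and we use its orbit as the distinguished trajectory. Given $\xi_0$ in a fixed neighbourhood of $\bar\xi$, the equation has a unique solution $(\xi_k)_{k>0}$ near $\bar\xi$, smooth in $(\xi_0,\eps)$. The same holds for $(\xi_k)_{k<0}$. These solutions parametrize the stable and the unstable curve of $z_+$.

On the stable curve, $F$ acts on $\delta\doteq\xi-\xi_*$ as
$$\delta\mapsto\pm\mu\,\delta\,(1+O(\delta)),\qquad C^{-1}\eps\leq\mu\leq C\eps.$$
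Since $\det dF=R^{-2}$, the point $z_+$ is a saddle for small $\eps$. We also assume $\mu<1/R$. The limit $k(\delta)\doteq\lim_j(\pm\mu)^{-j}F^j(\delta)$ exists and equals $\delta(1+O(\delta))$. Fix $\delta_0\leq R^{-3}$ such that $k(\delta)/\delta\in[\frac12,2]$ for $|\delta|\leq\delta_0$.

By Hartman's theorem \cite{Har60}, a smooth planar diffeomorphism is $C^1$-conjugate to its linearization near a saddle. Choose linearizing coordinates $(p,q)$ in which the stable curve is $p=0$, so that $F$ multiplies $q$ by $\pm\mu$. On the stable curve $q$ is a multiple of $k$, and we normalize it to equal $k$.

{\em The endpoints.} Let $B$ be the compact set of endpoints of all the trajectories which leave $x=\xi=0$ at $u=0$. Their speed on $[0,u_n]$ is at most $2\sup_{[0,u_n]}|w'|$, so their size at checkpoint $n$ is polynomial in $n$. By (a) they lie in $K$ at every checkpoint. By convexity their velocities are non-negative, and $B\subset\{x>0\}$.

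If such a trajectory ends in $W_1$, then by (b) it lies in $W_1$ at every checkpoint and does not touch any tent before its top. It cannot touch the descending side either, since its velocity is non-negative. So it has exactly one contact per stage, on the top. By Equation \eqref{Eq: stage}, its velocities are $\bar\xi+O(\eps)$, and they solve Equation \eqref{Eq: recurrence}. We conclude that
\begin{equation}\label{Eq: funnel}
B\cap W_1\ \text{ is contained in the unstable curve, which is a smooth graph }\xi=\Gamma(X).
\end{equation}
The graph property follows from Equation \eqref{Eq: stage}, which gives $dX/d\xi=1+O(\eps)$ on this curve.

{\em The gaps.} Define
$$J\doteq[R-2,R]\cup[9R-2,9R],\qquad Y\doteq\bigl\{\bigl(a(s_c+\tfrac12),-a\bigr)\,\big|\,a\in J,\ |s_c|\leq\tfrac1{100}\bigr\}.$$
We claim that, for a large constant $C_1$, one backward stage maps every point of the stable curve with $C_1\eps/2\leq|\delta|\leq\delta_0$ into the interior of $Y$.

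In the units of the preceding stage, such a point moves on the line $H+as$, with $a=R\xi$ and $H=R(X-\xi)=1-R\delta+O(\eps)$. Thus $a$ is within $2R^{-2}$ of $R-1$, and $4S\eps\leq|H-1|\leq2R^{-2}$. If $H>1$, the line clears the tent. Followed backwards, it is reflected by the flat part of the wall at $s_c=-H/a$. If $H<1$, it meets the straight descending side at $s=(1-H)/(S+a)>\eps$. Before that time it has slope $-(2S+a)$ and clears the tent, and its prolongation vanishes at a time close to $1/(9R)$. Both reflections are transversal, and the claim follows.

Choose $j_0$ so large that, with $q_0\doteq\mu^{j_0}\delta_0/2$, the box $|p|,|q|\leq2q_0$ lies in $K$ and in the domain of linearization. Set
$$Z\doteq\{p=0,\ C_1\eps\mu^{j_0}\leq|q|\leq q_0\}.$$
By the claim and (R1), $j_0+1$ backward stages map a compact neighbourhood of $Z$ into the interior of $Y$. The values of $|q|$ in $[\mu q_0,q_0]$ which are not attained on $Z$ lie in $\mu^{j_0+1}[C_2^{-1},C_2]$. The constant $C_2$ is independent of $\eps$, and we put $C_0\doteq4C_2$.

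\step{Step 5: The half $u<0$.} We describe its time reverse, as in Step 1. For $m\geq n_0$, define
$$E_m\doteq[0.9,2.1]\cap\bigl\{aR^{m-N}(m+\varsigma)\,\big|\,a\in J,\ N\in\mathbb N,\ N>m,\ |\varsigma-N|\leq\tfrac1{100}\bigr\}.$$
For each component of $J$, at most one $N$ contributes. So $E_m$ is covered by two intervals of length $1/20$.

Let $\nu(m)\geq100$ be a non-decreasing sequence of integers tending to infinity, and set $\eps_m\doteq(200\,S\,\nu(m))^{-1}$. At least $\nu(m)/2$ of the numbers $1+i/\nu(m)$ in $[1,2]$ are at distance more than $1/50$ from $E_m$. Choose $c_m$ among them, uniformly and independently for different $m$. The windows $W_c$ of the possible choices at stage $m$ are pairwise disjoint.

By Step 2 and Lemma \ref{Lem: uniform}, each stage carries
\begin{equation}\label{Eq: list}
K\setminus W_{c_m}\ \text{into}\ K\setminus D,\quad Q(20)\ \text{into}\ K,\quad Q(5R)\ \text{into}\ Q(20),\quad Q(L)\ \text{into}\ Q(4L/R)\ \text{for }L\geq5R.
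\end{equation}
For the last statement, divide lengths by $L$ and use the compact family of multiples of the tent. For a given value of $\nu$ there are finitely many tents. The errors in Equation \eqref{Eq: list} are thus bounded by $C_{\nu,j}(hR^{2m})^j$ for all $j$.

Let $\nu(m)$ grow so slowly that, for large $m$ and all $\nu,j\leq\nu(m)$, both $C_{\nu,j}$ and the $C^j$-norms of the corresponding tents are at most $m$. Then the wall is smooth. Let $n=n(h)$ be the largest integer with $\mu^n\geq h^{1/100}$. Then $R^n\leq h^{-1/100}$, and the sum of the errors of all stages $m\leq n+j_0+1$ is $O(h^\infty)$, uniformly in the random choices.

Let $\widehat U_m$ correspond to stage $m$, and put $l\doteq\lfloor n/4\rfloor$. We claim that, almost surely,
\begin{equation}\label{Eq: filter}
\|\one_D\widehat U_{n_0}\widehat U_{n_0+1}\cdots\widehat U_l\one_K\|\quad\text{is negligible.}
\end{equation}
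By Equation \eqref{Eq: list}, the part of a state in $K$ which lies outside $W_{c_m}$ at checkpoint $m$ is carried into $K\setminus D$, and it stays there. So, up to $O(h^\infty)$, the norm is bounded by the Hilbert-Schmidt norm of
$$\widehat U_{n_0}\one_{W_{c_{n_0}}}\widehat U_{n_0+1}\one_{W_{c_{n_0+1}}}\cdots\widehat U_l\one_{W_{c_l}}.$$
The last two factors have squared Hilbert-Schmidt norm $O(h^{-1})$. The product $\Xi$ of the factors to the right of $\one_{W_{c_m}}$ does not depend on $c_m$. Since the windows are disjoint, averaging over $c_m$ gives
$$\mathbb E\,\|\one_{W_{c_m}}\Xi\|_{\rm HS}^2\leq\frac2{\nu(m)}\,\|\Xi\|^2_{\rm HS}.$$
The expectation of the squared norm is therefore $O\bigl(h^{-1}\prod_{n_0\leq m<l}2/\nu(m)\bigr)$. This is $O(h^\infty)$, because $l\geq c\log(1/h)$ and $\nu(m)\to\infty$. Fubini's theorem yields Equation \eqref{Eq: filter}. We fix a choice for which it holds, and let $z_-$ be the initial point of the glued trajectory of Step 3.

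\step{Step 6: Conclusion.} Let $\mathcal O$ be a small ball around $z_+$ at the final checkpoint, and follow its points backwards with the linear map in the coordinates $(p,q)$. At each stage, $|q|$ is divided by $\mu$ and $|p|$ decreases. A point is of the {\em first kind} if $|q|\leq\mu q_0$ up to checkpoint $n(h)$. Otherwise $|q|$ enters $(\mu q_0,q_0]$ at some checkpoint not exceeding $n(h)$. The point is of the {\em second kind} if the value of $q$ at that checkpoint is attained on $Z$.

By Lemma \ref{Lem: beams}, the quantum evolution follows this linear map with an error at most $h^{0.3}$ per stage. The accumulated error is $O(h^{0.3}\mu^{-n})=o(1)$. We show that the backward evolution through the whole wall carries the points of both kinds into the complement of $D$.

{\em First kind.} These points are carried into $K$ at checkpoint $n$, which has size $O(nR^{-n})$ in the original variables. Consider the part of the wall in $[-u_n,u_n]$, extended by zero to $[-1,1]$, and divide all lengths by $R^{-3n/4}$. As $n$ varies, these walls are bounded in $C^\infty$. By Lemmas \ref{Lem: uniform} and \ref{Lem: beams}, the state is carried at time $-u_n$ into a set of size $O(R^{-3n/4})$. In the units of checkpoint $n$ of the half $u<0$, this set lies in $Q(R^{n/2})$ for small $h$.

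By Equation \eqref{Eq: list}, it is carried into $K$ within $0.63\,n+3$ further stages. Hence it is in $K$ at checkpoint $\lfloor n/4\rfloor$, and Equation \eqref{Eq: filter} applies.

{\em Second kind.} If $\mathcal O$ is small, Step 4 and Lemma \ref{Lem: uniform} show that these points are carried into $Y$ at a checkpoint $N\leq n+j_0+1$, and that $N$ is as large as we wish. It suffices to follow a single coherent state centred in $Y$, since integration over $Y$ costs only a power of $h$. In the original variables, its centre moves on the line
$$x(u)=aR^{-N}(1-\varsigma u),\qquad a\in J,\quad|\varsigma-N|\leq\tfrac1{100}.$$
For $0\leq u\leq u_N$ this is at least $aR^{-N}/3N$, while the wall is at most $R^{-N-1}/N$.

At stage $m$ of the half $u<0$, the same line has $X=X_m\doteq aR^{m-N}(m+\varsigma)$ and velocity $-X_m/(m+\varsigma)$. Let $m$ be the largest integer with $X_m\leq3$. Then $n_0\leq m<N$ if $N$ is large. Up to checkpoint $m$ the line clears all the tents, at a distance at least $h^{1/50}$ in the original variables. The freely evolving Gaussian has width $O(N^Ch^{1/2})$. After a cutoff, it is thus a solution up to $O(h^\infty)$.

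At checkpoint $m$, its centre lies in the interior of $K$, and $X_m$ lies either in $E_m$ or outside $[0.9,2.1]$. In both cases it is at a fixed distance from $W_{c_m}$. By Equation \eqref{Eq: list}, the state is carried into $K\setminus D$ and remains there.

{\em The remaining points.} Taking adjoints, the forward evolution carries the time reverse of $D$, which is a neighbourhood of $z_-$, into the complement of the points of both kinds. The other points of $\mathcal O$ satisfy
\begin{equation}\label{Eq: survivors}
|q|\geq c\,h^{1/100},\qquad|q|\in\bigcup_{j\in\mathbb Z}\mu^j[C_2^{-1},C_2].
\end{equation}
The $C^1$ function $q$ vanishes on the unstable curve, so $q=(c_*+o(1))(\xi-\Gamma(X))$ at $z_+$, with $c_*\neq0$. Choose affine symplectic coordinates $(\tilde x,\tilde\xi)$ centred at $z_+$, with $\tilde x$ a multiple of $X-X(z_+)$ and $\tilde\xi$ the linear part of $q$. If $\mathcal O$ is small and $L$ is large, every point of $\mathcal O$ satisfies either $|\tilde\xi|\leq L\tilde x^2$ or $|q/\tilde\xi|\in[\frac14,4]$. Hence the points obeying Equation \eqref{Eq: survivors} lie in $\mathcal P(S_0,L)$.

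By Equation \eqref{Eq: funnel}, $B$ has a compact neighbourhood $\mathcal N\subset\{x>0\}$ such that $|\tilde x|$ is bounded below on $\mathcal N\setminus\mathcal O$. After increasing $L$, this set also lies in $\mathcal P(S_0,L)$. The trajectory from $z_-$ is unique up to $u=0$, since its reflections are transversal, and there it reaches $x=\xi=0$. By (R1), all the trajectories starting near $z_-$ therefore end in the interior of $\mathcal N$. By Lemma \ref{Lem: uniform}, a neighbourhood of $z_-$ is carried into $\mathcal N$, and hence into $\mathcal N\cap\mathcal P(S_0,L)$.

Returning to the original variables at the two ends involves two fixed metaplectic operators. By Lemma \ref{Lem: beams}, this is accounted for by the $h^{1/4}$-neighbourhood in the statement. Since $\mu\to0$ as $\eps\to0$, while $C_0$ is fixed, the proof is complete.\qed

\end{document}
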